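\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^s}
\newcommand{\PP}{\mathcal P^s}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Extremal densities of the Cantor measure and a critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1$ and let $C$ be the central Cantor set of dimension $s$. Its lower $s$-density equals $(2^{1+1/s}-2)^{-s}$ at almost every point. We prove that this number bounds the lower density, almost everywhere, of every set of finite $\HH$ measure in every metric space if and only if
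\[
s\le s_c=\frac{\log 2}{\log\frac{3+\sqrt5}{2}}=0.7202\ldots.
\]
Consequently $C$ minimizes the ratio of packing measure to Hausdorff measure exactly when $s\le s_c$, which determines a constant of Feng (2002) in this range. For $s\le s_c$ we also show that the upper density of any Radon measure on the line is almost everywhere at least twice its lower density.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$, and put
\[
\rho:=2^{-1/s},\qquad L:=\frac{1-\rho}{\rho}=2^{1/s}-1.
\]
The \emph{central Cantor set} $C$ of dimension $s$ is the attractor of the maps $x\mapsto\rho x$ and $x\mapsto\rho x+1-\rho$. We write $|U|$ for the diameter of a set $U$, and define the Hausdorff measure $\HH$ by the sums $\sum|U_i|^s$. Then $\HH(C)=1$, and $\HH|_C$ is the Cantor measure. For a measure $\mu$ on a metric space, the \emph{lower and upper $s$-densities} at $x$ are
\[
\Theta_*^s(\mu,x):=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},\qquad
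\Theta^{*s}(\mu,x):=\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},
\]
where $B(x,r)$ is the open ball. When $\mu=\HH|_E$ we write $\Theta^s_*(E,x)$.

Feng, Hua and Wen \cite{FHW} computed both densities at every point of $C$ for $\rho\le1/3$. Wang, Wu and Xiong \cite{WWX} treated larger $\rho$, Kong, Li and Yao \cite{KLY} treated homogeneous Cantor sets with any number of pieces, and Allaart and Kong \cite{AK} described all the values that occur for $C$. The typical lower density of $C$ is $(2L)^{-s}$, and its packing measure is $\PP(C)=(2L)^s$ (see also \cite{Feng03}).

Much less is known for general sets. Besicovitch \cite{Bes} and Marstrand \cite{Mar} showed that in non-integer dimension the two densities of a Euclidean set differ almost everywhere, and Preiss \cite{Pre} showed that their ratio stays away from $1$. The size of this gap is largely unknown; see \cite{Gor}. Feng \cite{Feng02} introduced the constant
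\[
c(s):=\inf\left\{\frac{\PP(E)}{\HH(E)}:E\subset\R,\ 0<\HH(E)<\infty\right\}
\]
and proved that
\begin{equation}\label{eq:feng}
2^s(1+v(s))^s\le c(s)\le(2L)^s,\qquad v(s)=\min\left\{16^{-1/(1-s)},\,8^{-1/(1-s)^2}\right\},
\end{equation}
together with a corresponding bound for lower densities. Rajala \cite{Raj} studied this comparison for sets of small dimension in metric spaces. We have not been able to consult that paper, and claim no priority for small $s$.

In this paper we determine exactly when the Cantor set is extremal among all sets of its dimension. Let
\[
\varphi:=\frac{1+\sqrt5}{2},\qquad s_c:=\frac{\log2}{2\log\varphi}=0.72021\ldots.
\]
Thus $s\le s_c$ if and only if $L\ge\varphi$. The first theorem gives the sharp bounds.

\begin{main}\label{main:1}
Let $0<s\le s_c$.
\begin{enumerate}[{\rm(i)}]
\item If $E$ is a subset of a metric space and $\HH(E)<\infty$, then
\[
\Theta_*^s(E,x)\le(2L)^{-s}\quad\text{for $\HH$-almost every }x\in E.
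\]
For $E=C$ equality holds almost everywhere.
\item If $\mu$ is a Radon measure on $\R$, then
\[
\Theta^{*s}(\mu,x)\ge2\,\Theta_*^s(\mu,x)\quad\text{for $\mu$-almost every }x.
\]
\end{enumerate}
\end{main}

\begin{remark}\mbox{}
\begin{itemize}
\item The range includes $s=\log2/\log3$. In that dimension the largest possible lower density is $4^{-s}$, and the middle-third Cantor set attains it.
\item The Cantor measure gives equality in (ii) for $\rho\le0.3518$, that is, for $s$ up to about $0.663$ (see \cite{FHW,WWX} and \cite[Section 1]{AK}). So in that range $2$ is the best constant in Marstrand's theorem on the line.
\end{itemize}
\end{remark}

The golden ratio has a geometric meaning here. Rescale a basic interval of $C$ to length $1$. The balls that realize the lower density are centred at its endpoints and have radius $1-\rho$. The nearest basic interval of the same level is at distance $L-1$, and $L-1<1-\rho$ exactly when $L<\varphi$. In that case one of the two balls collects extra mass, and the set can be deformed to exploit this. The second theorem shows that $s_c$ is indeed the critical value.

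\begin{main}\label{main:2}
Let $0<s<1$.
\begin{enumerate}
\item[(A)] If $s>s_c$, then there is a self-similar set $F\subset\R$ with $\HH(F)=1$ and
\[
\inf_{x\in F}\Theta_*^s(F,x)>(2L)^{-s}.
\]
\item[(B)] We have $c(s)=2^s(2^{1/s}-1)^s$ if and only if $s\le s_c$. For such $s$ and every $n\ge1$,
\[
\PP(E)\ge2^s(2^{1/s}-1)^s\,\HH(E)\quad\text{for all }E\subset\R^n.
\]
\end{enumerate}
\end{main}

Table \ref{tab:1} compares the exact values with the lower bound in \eqref{eq:feng}. We do not determine $c(s)$ for $s>s_c$.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
$s$&$1/3$&$1/2$&$\log2/\log3$&$s_c$\\\hline
lower bound in \eqref{eq:feng}&1.264&1.414&1.549&1.647\\\hline
$c(s)$&2.410&2.449&2.398&2.330\\\hline
largest lower density&0.415&0.408&0.417&0.429\\\hline
\end{tabular}
\caption{Approximate values of the constants.}\label{tab:1}
\end{table}

Section \ref{s2} contains the proof of Theorem \ref{main:1}. Its core is a sharp inequality for finite chains of intervals (Proposition \ref{prop:chain}). The idea of bounding lower densities through separated pieces of a set comes from the work of Besicovitch and of Preiss and Ti\v ser \cite{PT} on sets of finite length. Section \ref{s3} contains the construction of $F$ and the proof of Theorem \ref{main:2}.

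\section{Sharp bounds for the densities}\label{s2}

Throughout this section $s\le s_c$. We use $\rho=1/(L+1)$, $\rho^s=1/2$ and $L\rho=1-\rho$, and we put
\[
\ga:=L-1,\quad T:=\frac{L+1}{\ga},\quad Q:=L^2+L-1,\quad q:=\frac{L^2-1}{Q},
\]
\[
t_0:=1-\frac1L,\quad t_1:=1-\frac1{L^2},\quad \si:=\frac{L+1}{L(L+2)},\quad S:=2L+1-\frac2L.
\]
The condition $L^2\ge L+1$ gives
\begin{equation}\label{eq:golden}
1-\rho\le\ga,\qquad \ga L\ge1,\qquad Tt_0\ge1/\ga,\qquad 1/2\le q<1.
\end{equation}
By concavity,
\begin{equation}\label{eq:conc}
(x+z)^s+(y+z)^s\ge z^s+(x+y+z)^s\qquad(x,y,z\ge0).
\end{equation}
For $0<t<1$ the function $(x_1^t+\dots+x_k^t)^{1/t}$ is concave, and its partial derivatives are at least $1$. Comparing it with a chord gives
\begin{equation}\label{eq:chord}
(x^t+y^t)^{1/t}\ge y+(2^{1/t}-1)x\qquad(0\le x\le y).
\end{equation}
All numerical estimates are collected in the next lemma.

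\begin{lemma}\label{lem:num}
Let $L\ge\varphi$. Then
\begin{enumerate}[{\rm(i)}]
\item $2+q^s\ge(2L+q)^s$;
\item $1+t_0^s+t_1^s\ge S^s$;
\item $L^2(1-t_1^s)\ge S^{s-1}$;
\item $\si L^{1-s}\le\big((2L+q)/\ga\big)^{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference of the two sides increases with $q$, so we may replace $q$ by $1/2$. The weighted AM--GM inequality gives $2+2^{-s}\ge(8/3)^{3/4}(4\cdot2^{-s})^{1/4}$. Take logarithms and divide by $s=\log2/\log(L+1)$. Since $\frac34\log_2\frac83+\frac12>1.56$, it suffices that
\[
1.56\log(L+1)-\tfrac14\log2-\log(2L+\tfrac12)\ge0.
\]
The left side equals $0.010\ldots$ at $L=\varphi$, and it increases for $L\ge1.1$.

(ii) With the weights $\frac49,\frac29,\frac13$, the AM--GM inequality gives
\[
\log(1+t_0^s+t_1^s)\ge\alpha\log2+s\left(\tfrac29\log t_0+\tfrac13\log t_1\right),\qquad \alpha:=\tfrac53\log_23-\tfrac{10}9>\tfrac32.
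\]
After division by $s$, it suffices that
\[
f(L):=(\alpha+\tfrac13)\log(L+1)+\tfrac59\log(L-1)+\tfrac19\log L-\log(2L^2+L-2)\ge0.
\]
We have
\[
f(\varphi)=\left(\tfrac{10}3\log_23-3\right)\log\varphi-\log3=1.09870\ldots-1.09861\ldots>0.
\]
Moreover,
\[
f'(L)\ge\frac{11}{6(L+1)}+\frac5{9(L-1)}-\frac{4L+1}{2L^2+L-2}
=\frac{14L^3-21L^2-37L+64}{18(L^2-1)(2L^2+L-2)}.
\]
The cubic is positive at $L=1.6$ and increasing from there on. This proves (ii).

(iii) By convexity of $t^{s-1}$ we have $1-t_1^s\ge sL^{-2}((1+t_1)/2)^{s-1}$. With $p=1/s>4/3$, it therefore suffices that $2S/(1+t_1)\ge p\cdot p^{1/(p-1)}$. Now $p^{1/(p-1)}\le(4/3)^3<2.4$, and
\[
\frac{2S}{1+t_1}=2L+\frac{2L(L-1)}{2L^2-1}\ge2L+\frac13=2^{p+1}-\frac53\ge2.4\,p.
\]
The last inequality holds at $p=4/3$, and its left side grows faster than its right side.

(iv) Put $z=(L+1)(2L+q)/(2(L+2)\ga)$. Since $(L+1)^s=2$, the assertion is equivalent to $z^{1/s-1}\le2(1-\rho^2)$. We have $z\le L/\ga=1+1/\ga$ and $1/s-1=\log_2(1+\ga/2)$. Using $\log(1+x)\le x/\sqrt{1+x}$ twice, we get
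\[
(1/s-1)\log z\le\frac{1}{2\log2\,\sqrt{(1+\ga/2)(1+1/\ga)}}\le\frac1{2(1+2^{-1/2})\log2}<0.43<\log1.7.
\]
Finally, $2(1-\rho^2)\ge2(1-\varphi^{-4})>1.7$.
\end{proof}

\subsection{Chains of intervals}
For $g\in(0,\infty)$ and $g'\in[g,\infty]$ define
\[
b(g,g'):=\min\left\{\frac g\ga,\ \max\left\{\frac{g'}L,\frac{g'+Lg}{Q}\right\}\right\}
=\begin{cases}
g/\ga&\text{if } g/g'\le t_0,\\
g'/L&\text{if } t_0\le g/g'\le t_1,\\
(g'+Lg)/Q&\text{if } t_1\le g/g'\le1.
\end{cases}
\]
This function is homogeneous of degree $1$ and non-decreasing in each variable. Put $\kappa(g,g'):=s\si(g'/L)^{s-1}$ if $g/g'>t_1$, and $\kappa(g,g'):=0$ otherwise. With $b=b(g,g')$ and $\kappa=\kappa(g,g')$, define
\[
\Phi(\ell;g,g'):=\begin{cases}
b^s+(Tg+\ell-b)^s-(Tg)^s&\text{if }\ell\ge b,\\
b^s-\kappa(b-\ell)&\text{if }0\le\ell\le b.
\end{cases}
\]
The function $\Phi$ is homogeneous of degree $s$. It will be a lower bound for the mass of a cluster of length $\ell$ that lies between gaps of lengths $g$ and $g'$. Since $b\le Tg$, \eqref{eq:conc} gives
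\begin{equation}\label{eq:Phi-le}
\Phi(\ell;g,g')\le\ell^s\quad\text{for }\ell\ge b(g,g').
\end{equation}

\begin{lemma}\label{lem:merge}
Let $\ell_1,\ell_2\ge0$, $h>0$ and $\ell=\ell_1+h+\ell_2$.
\begin{enumerate}[{\rm(i)}]
\item If $h\le t_0g$ and $g\le g'\le\infty$, then $\Phi(\ell_1;h,g)+\Phi(\ell_2;h,g')\ge\ell^s$.
\item If $h\le g\le g'\le\infty$ and $\ell\ge g/\ga$, then $\Phi(\ell_1;h,g)+\Phi(\ell_2;h,g')\ge\Phi(\ell;g,g')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) both terms have $b=h/\ga$ and $\kappa=0$. Put $x_j=\max\{\ell_j-h/\ga,0\}$. Since $2(h/\ga)^s=(Th)^s$ and $Th=h+2h/\ga$, \eqref{eq:conc} shows that their sum is
\[
(Th+x_1)^s+(Th+x_2)^s-(Th)^s\ge(Th+x_1+x_2)^s\ge\ell^s.
\]

For (ii) we may take $g=1$. If $h\le t_0$, we use (i) and \eqref{eq:Phi-le}. So let $t_0<h\le1$, and write
\[
b_0=b(1,g'),\qquad B_1=b(h,1),\qquad B_2=b(h,g').
\]
Monotonicity and homogeneity of $b$ give
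\begin{equation}\label{eq:B}
1/L\le B_1\le q/\ga,\qquad \max\{1/L,\,hb_0\}\le B_2\le b_0\le1/\ga.
\end{equation}
As $\ell\ge b_0$, it is enough to show that for all $\ell_1,\ell_2\ge0$,
\[
\Delta(\ell_1,\ell_2):=\Phi(\ell_1;h,1)+\Phi(\ell_2;h,g')+T^s-b_0^s-(T-b_0+h+\ell_1+\ell_2)^s\ge0.
\]

\medskip
{\bf Step I.} We show that $\Delta$ is smallest at $(B_1,B_2)$. For $\ell_j>B_j$,
\[
\frac{\partial\Delta}{\partial\ell_j}=s(Th+\ell_j-B_j)^{s-1}-s(T-b_0+h+\ell_1+\ell_2)^{s-1}\ge0,
\]
because $b_0-B_j\le1/(\ga L)\le1\le T(1-h)+h$ by \eqref{eq:B} and \eqref{eq:golden}. So we may assume that $\ell_1\le B_1$ and $\ell_2\le B_2$. In this rectangle,
\[
T-b_0+h+\ell_1+\ell_2\le T+1+q/\ga=(2L+q)/\ga.
\]
Both $\kappa(h,1)$ and $\kappa(h,g')$ are at most $s\si L^{1-s}$. By Lemma \ref{lem:num} (iv), $\Delta$ is therefore non-increasing in each variable on the rectangle.

\medskip
{\bf Step II.} We reduce to three values of $h$. The inequality $\Delta(B_1,B_2)\ge0$ says that $V(h,B_1,B_2)\ge0$, where
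\[
V(h,u,v):=(u^s+v^s+T^s-b_0^s)^{1/s}-(T-b_0+h+u+v).
\]
Since $T>b_0$, the function $V$ is concave, and it is non-decreasing in $u$ and in $v$. For $h\in[t_0,t_1]$ we have $B_1=1/L$, and $B_2=\min\{h/\ga,g'/L\}$ is concave in $h$. For $h\in[t_1,1]$ the function $B_1$ is affine in $h$, and $B_2\ge hb_0$. Hence it suffices to prove
\[
V(t_0,1/L,1/L)\ge0,\qquad V(t_1,1/L,t_1b_0)\ge0,\qquad V(1,q/\ga,b_0)\ge0.
\]

\medskip
{\bf Step III.} We have $t_0+2/L=Tt_0$ and $2L^{-s}=(Tt_0)^s$. So the first inequality is \eqref{eq:Phi-le} at the length $Tt_0$, which is at least $b_0$ by \eqref{eq:golden}. The third inequality is Lemma \ref{lem:num} (i) after scaling by $\ga$. For the second, put $\beta=\ga b_0\le1$. After the same scaling it reads
\[
1+t_0^s+t_1^s+(1-\beta^s)(1-t_1^s)\ge\big(S+(1-\beta)L^{-2}\big)^s.
\]
The right side is at most $S^s+s(1-\beta)S^{s-1}L^{-2}$, and $1-\beta^s\ge s(1-\beta)$. So the inequality follows from Lemma \ref{lem:num} (ii) and (iii).
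\end{proof}

A \emph{chain} is a finite family of at least two disjoint compact intervals in $\R$, possibly degenerate, each carrying a weight $D>0$ that is not less than its length. A \emph{block} is the convex hull of one or more consecutive intervals, and its \emph{mass} is the sum of the numbers $D^s$ over these intervals. A block is \emph{proper} if it is not the whole chain. For a proper block we denote its length by $\ell$ and the lengths of the two adjacent gaps by $g\le g'$. An unbounded gap has length $\infty$.

\begin{proposition}\label{prop:chain}
Suppose that each interval of a chain satisfies at least one of the conditions
\begin{align}
&\ell+g\le LD,\tag{I}\\
&g'\le LD\quad\text{and}\quad(L+1)\ell+g'+Lg\le L(L+2)D.\tag{II}
\end{align}
Suppose also that $g\le\ga\ell$ for every proper block with at least two intervals. Then the mass of the chain is at least the $s$-th power of its length.
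\end{proposition}

\begin{proof}
Take the intervals satisfying (I) one at a time. Stretch the interval to length $D$, and replace its smaller gap $g$ by $\min\{g,\ga D\}$, translating the other intervals as needed. By (I) the gap loses at most $D-\ell$. Thus no block becomes shorter and no gap becomes longer, so the hypotheses persist. We may therefore assume that every interval satisfies either $\ell=D\ge g/\ga$ or (II).

Call a proper block a \emph{cluster} if none of its inner gaps is longer than $g$. We claim that every cluster has mass at least $\Phi(\ell;g,g')$.

Consider first a single interval, and put $b=b(g,g')$. If $\ell\ge b$, the claim follows from $D\ge\ell$ and \eqref{eq:Phi-le}. If $\ell<b\le D$, it is trivial. If $\ell\le D<b$, then (II) holds, so $D\ge g'/L$. This forces $g/g'>t_1$ and $Qb=g'+Lg$. Since $Q+L+1=L(L+2)$, the second part of (II) gives $b-D\le\si(b-\ell)$. Hence
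\[
b^s-D^s\le sD^{s-1}(b-D)\le\kappa(g,g')(b-\ell),
\]
as required.

A cluster with at least two intervals has $\ell\ge g/\ga$. A longest inner gap, of length $h\le g$, splits it into two clusters with adjacent gaps $(h,g)$ and $(h,g')$. So the claim follows by induction from Lemma \ref{lem:merge} (ii).

Finally, split the whole chain at a longest gap, and apply Lemma \ref{lem:merge} (i) with $g=g'=\infty$.
\end{proof}

\subsection{Mass of an isolated set}
We now convert a lower bound on the measure of balls into a sharp lower bound on the total mass.

\begin{lemma}\label{lem:finite}
Let $\nu$ be a finite measure on a finite set $K\subset\R$. Suppose that $\nu(B(x,r))\ge(r/L)^s$ for all $x\in K$ and $0<r\le(1-\rho)|K|$. Then $\nu(K)\ge|K|^s$.
\end{lemma}

\begin{proof}
We use induction on the number of points, the case of one point being trivial. Normalize so that $\{0,1\}\subset K\subset[0,1]$.

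Call a proper subset $I\subset K$ of consecutive points an \emph{island} if both adjacent gaps are longer than $\ga|I|$. Single points are islands. Since $1-\rho\le\ga$, the induction hypothesis applies to $\nu|_I$, and so $D:=\nu(I)^{1/s}\ge|I|$.

Choose a partition of $K$ into islands with as few parts as possible. Their convex hulls, with the weights $D$, form a chain. By minimality, every proper block with at least two intervals has $g\le\ga\ell$. To apply Proposition \ref{prop:chain}, it remains to check (I) or (II) for each island $I$ of the partition.

Case I. $I$ is the first or the last island, say $I=K\cap[0,\ell]$ with $\ell=|I|$. If $\ell\ge\rho$, then $B(1,1-\ell)$ misses $I$, and
\[
\nu(K)\ge\ell^s+((1-\ell)/L)^s\ge1,
\]
because the middle expression is concave and equals $1$ at $\ell=\rho$ and at $\ell=1$. If $\ell<\rho$ and $\ell+g\ge1-\rho$, then the balls $B(0,1-\rho)$ and $B(1,1-\rho)$ share no point of $K$, so $\nu(K)\ge2\rho^s=1$. In both situations the lemma is proved outright. Otherwise $\ell+g<1-\rho$, and the ball $B(0,\ell+g)$ gives (I).

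Case II. $I$ has neighbours on both sides. After an isometry, its convex hull is $[0,\ell]$ and the neighbouring points are $-g$ and $\ell+g'$. All radii used below are at most $1/2<1-\rho$. Put $w=LD\ge L\ell$. The largest ball about $x\in I$ that meets $K$ only in $I$ gives
\begin{equation}\label{eq:ball}
\min\{x+g,\ \ell-x+g'\}\le w\qquad(x\in I).
\end{equation}
Suppose that (I) fails, that is, $w<\ell+g$. Then \eqref{eq:ball} with $x=\ell$ gives $g'\le w$. Put $u=\ell+g-w$ and $v=\ell+g'-w$, so that $0<u\le v\le\ell$. The second part of (II) is the inequality $v+Lu\le w$.

If $u\le\rho\ell$, then $v+Lu\le(2-\rho)\ell\le L\ell\le w$ by \eqref{eq:golden}.

If $u>\rho\ell$, then $g=u+w-\ell>(\rho+\ga)\ell\ge\ell\ge v$. Hence the balls $B(0,v)$ and $B(\ell,u)$ meet $K$ only in $I$. A point of $I$ lying in both would violate \eqref{eq:ball}. Thus $w^s\ge u^s+v^s$, and \eqref{eq:chord} gives $w\ge v+Lu$.
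\end{proof}

\begin{proposition}\label{prop:mass}
Let $\nu$ be a finite Borel measure on a compact metric space $J$, and let $0<d\le|J|$. Suppose that $\nu(B(x,r))\ge(r/L)^s$ for all $x\in J$ and $0<r\le(1-\rho)d$. Then $\nu(J)\ge d^s$.
\end{proposition}

\begin{proof}
The lower bound on balls passes to the image of $\nu$ under any $1$-Lipschitz surjection. Let $x_0$ be an endpoint of a diameter of $J$, and apply the map $x\mapsto(d/|J|)\dist(x_0,x)$. We may then assume that $\{0,d\}\subset J\subset[0,d]$.

By the hypothesis, $J$ can be covered by $O(r^{-s})$ intervals of length $r$, so it has Lebesgue measure zero. Enumerate the components of $[0,d]\setminus J$, and let $U_n$ be the union of the first $n$ of them. Let $\pi_n(t)$ be the Lebesgue measure of $[0,t]\cap U_n$. The map $\pi_n$ is $1$-Lipschitz, the set $\pi_n(J)$ is finite, and $|\pi_n(J)|\nearrow d$. Lemma \ref{lem:finite} gives $\nu(J)\ge|\pi_n(J)|^s$ for every $n$.
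\end{proof}

The next lemma supplies sets to which Proposition \ref{prop:mass} applies. It is a metric form of the dimension estimate for Cantor sets of given Newhouse thickness (cf.~\cite[Chapter 4]{PaT}).

\begin{lemma}\label{lem:isolated}
Let $\nu$ be a Borel measure on a metric space $K$ whose closed balls are compact, and let $z_0\in K$. Suppose that for some $c_1,c_2>0$,
\[
c_1r^s\le\nu(B(z,r))\le c_2r^s\qquad(z\in B(z_0,1),\ 0<r\le1).
\]
Then for each $0<\theta<\ga$ there is a compact set $J\subset B(z_0,1)$ with $0<|J|<1$ and $\dist(J,K\setminus J)\ge\theta|J|$.
\end{lemma}

\begin{proof}
Say that two points lie in the same \emph{$\de$-component} if they can be joined by finitely many steps of length at most $\de$. Fix an integer $n$ with $nc_1>c_2(3n)^s$, and let $3n\de<1/4$.

Suppose that such a path starts at $z\in B(z_0,1/2)$ and leaves $B(z,3n\de)$. Then for each $0\le k<n$ it contains a point whose distance from $z$ lies in $[3k\de,(3k+1)\de]$. The balls of radius $\de$ about these $n$ points are disjoint and lie in $B(z,3n\de)$, which contradicts the choice of $n$. So every $\de$-component that meets $B(z_0,1/2)$ has diameter at most $6n\de$. It also has measure at least $c_1\de^s$, and hence positive diameter, because $\nu$ has no atoms in $B(z_0,1)$.

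Fix $\de_0<1/(12n)$, and let $J_0$ be the $\de_0$-component of $z_0$. For $\de<\de_0$, partition $J_0$ into its $O(\de^{-s})$ $\de$-components. Repeatedly merge two parts $A,A'$ at the least mutual distance $g$, until only $J_0$ remains. Since $g\le\de_0$, each of $A,A'$ is at distance exactly $g$ from its complement in $K$.

If the lemma were false, we would always have $g<\theta\min\{|A|,|A'|\}$. Define $t$ by $(2+\theta)^t=2$, so that $s<t<1$. By \eqref{eq:chord},
\[
|A\cup A'|^t\le(|A|+|A'|+g)^t\le|A|^t+|A'|^t.
\]
Hence $|J_0|^t=O(\de^{t-s})$. Letting $\de\to0$ contradicts $|J_0|>0$.
\end{proof}

\subsection{Lower density}
We need two standard facts, valid in any metric space \cite[2.10.18 and 2.10.19]{Fed}. Let $E$ be a Borel set with $\HH(E)<\infty$, and let $\mu=\HH|_E$. First, for $\mu$-almost every $x$, the upper limit of $\mu(U)/|U|^s$ over closed sets $U\ni x$ with $0<|U|\to0$ is at most $1$. Second, if $A\subset E$ is a Borel set, then $\mu(B(x,r)\setminus A)=o(r^s)$ for $\mu$-almost every $x\in A$.

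\begin{proof}[Proof of Theorem \ref{main:1} (i)]
Passing to the completion of $E$ and to a Borel hull, we may assume that $E$ is a Borel subset of a complete separable space. Suppose that the bound fails on a set of positive measure. Then there are $\la>1$, $r_0>0$ and a compact set $A\subset E$ with $\mu(A)>0$ such that
\[
\mu(B(x,r))\ge\la^2(r/L)^s,\qquad\mu(U)\le\la|U|^s
\]
for all $x\in A$, all $r\le r_0$, and all closed sets $U$ that meet $A$ and have $|U|\le r_0$. Choose $x_0\in A$ with $\mu(B(x_0,r)\setminus A)=o(r^s)$.

Let $A_r$ be the intersection of $A$ with the closed ball of radius $3r$ about $x_0$. Divide its metric by $r$, and give it the measure $\la^{-2}r^{-s}\mu|_{A_r}$. The two bounds above show that for small $r$ these spaces are uniformly totally bounded and have bounded mass. By Gromov's compactness theorem \cite[Section 6]{Gro}, along some sequence $r\to0$ they embed isometrically in a single compact metric space. Along a further subsequence, the sets converge to a compact set $K$ in the Hausdorff metric, the points $x_0$ converge to some $z_0\in K$, and the measures converge weakly to a measure $\nu$ on $K$.

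Weak limits preserve upper bounds on open sets and lower bounds on closed sets. By the choice of $x_0$, we obtain
\[
\nu(U)\le\la^{-1}|U|^s\quad(U\subset K\text{ closed}),\qquad
\nu(B(z,r))\ge(r/L)^s\quad(z\in B(z_0,1),\ 0<r\le1).
\]

Let $0<\theta<1-\rho$. Then $\theta<\ga$, so Lemma \ref{lem:isolated} provides a set $J$. Every ball of $K$ centred in $J$ with radius at most $\theta|J|$ lies in $J$. Proposition \ref{prop:mass} with $d=\theta|J|/(1-\rho)$ gives
\[
\left(\frac{\theta}{1-\rho}\right)^s|J|^s\le\nu(J)\le\la^{-1}|J|^s.
\]
This is false when $\theta$ is close to $1-\rho$, which proves the bound. Equality for $C$ follows from Lemma \ref{lem:F} (iii) below.
\end{proof}

\subsection{Ratio of the densities}

\begin{proof}[Proof of Theorem \ref{main:1} (ii)]
Suppose that $\Theta^{*s}<2\Theta^s_*$ on a set of positive measure. Both densities are positive and finite on this set. By \cite[Theorem 14.3 and Lemma 14.7]{Mat}, at almost every such point $\mu$ has a tangent measure $\nu$ which, after multiplication by a constant, satisfies
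\[
(r/L)^s\le\nu(B(x,r))\le\la(r/L)^s\qquad(x\in K:=\operatorname{spt}\nu,\ r>0).
\]
Here $\la<2$ is the ratio of the two densities at that point.

For a compact set $J\subset K$ with $|J|>0$, put $\iota(J)=\dist(J,K\setminus J)/|J|$. Let $\theta_*=\min\{1,\sup_J\iota(J)\}$. By Lemma \ref{lem:isolated} and \eqref{eq:golden} we have $\theta_*\ge1-\rho\ge1/\varphi$. Fix $\theta\in(1/2,\theta_*)$ with $(\theta/\theta_*)^s>\la/2$, and choose $J$ with $\iota(J)\ge\theta$. Rescale so that $\{0,1\}\subset J\subset[0,1]$, and put $R=\min_{x\in J}\max\{x,1-x\}$. Then $\nu(J)\le\la(R/L)^s$.

On the other hand, Proposition \ref{prop:mass} with $d=\theta/\theta_*$ gives $\nu(J)>\la/2=\la((1-\rho)/L)^s$. Hence $R>1-\rho$.

The set $J$ misses $(1-R,R)$. So the balls of radius $\min\{R,\theta\}$ about $0$ and $1$ meet $K$ in disjoint subsets of $J$, and $2\min\{R,\theta\}^s\le\la R^s$. By the choice of $\theta$, this forces $R>\theta_*$. In particular $\theta_*<1$, so $\theta_*=\sup_J\iota(J)$.

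Now $J'=J\cap[0,1-R]$ is non-empty and open in $K$, so $|J'|>0$. Since $R>1/\varphi$ and $\theta>1/2$,
\[
\iota(J')\ge\frac{\min\{\theta,\,2R-1\}}{1-R}\ge R>\theta_*.
\]
This contradiction proves (ii).
\end{proof}

\section{Critical dimension for the lower density}\label{s3}

In this section $s\in(0,1)$ is arbitrary, and again $\ga=L-1$. Let $\rho_0\ge\rho\ge\rho_1>0$ satisfy $\rho_0^s+\rho_1^s=1$. Let $F$ be the attractor of
\[
f_0(x)=\rho_0x,\qquad f_1(x)=1-\rho_1x.
\]
For $\rho_0=\rho$ this is the set $C$. The map $f_1$ reverses orientation, so both maps send $1$ to an endpoint of the central gap.

The images of $[0,1]$ under compositions of these maps are the \emph{basic intervals}, and two basic intervals with the same parent are \emph{siblings}. Let $\mu$ be the measure on $F$ with $\mu(I)=|I|^s$ for every basic interval $I$. Put
\[
g:=1-\rho_0-\rho_1,\qquad L_j:=\frac{\rho_j+g}{\rho_j}\quad(j=0,1),
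\]
so that $L_0\le L_1$.

\subsection{Measure of intervals}
Part (i) of the next lemma is standard (cf.~\cite{AS}).

\begin{lemma}\label{lem:F}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item $\mu=\HH|_F$.
\item If a subinterval $U$ of a basic interval shares an endpoint with it, then $\mu(U)\ge(|U|/L_1)^s$.
\item $\Theta_*^s(F,x)\ge(2L_1)^{-s}$ for every $x\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The natural covers give $\HH(F)\le1$, so it suffices to prove $\mu(U)\le|U|^s$ for intervals $U$. By approximation, we may let $U$ be the convex hull of some basic intervals of level $n$, and use induction on $n$. If $U$ lies in one interval of level $1$, we rescale. Otherwise $U$ meets the two intervals of level $1$ in lengths $x\le\rho_0$ and $y\le\rho_1$, and $\mu(U)\le x^s+y^s$. The function $(x^s+y^s)^{1/s}-x-y$ increases in both variables, so it is at most $g$. Hence $\mu(U)\le(x+y+g)^s=|U|^s$.

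(ii) By self-similarity we may take $U=[0,t]$ or $U=[1-t,1]$ with $t<1$. The two cases are alike, and we treat the first. Each maximal basic interval $I\subset U$ lies to the left of its sibling. Together with the gap between them it has length at most $L_1|I|$, and these enlarged intervals cover $[0,t)$. Therefore $t^s\le L_1^s\sum_I|I|^s\le L_1^s\mu(U)$.

(iii) Let $B=B(x,r)$ with $r$ small. Let $P$ be the smallest basic interval that contains $x$ and is not contained in $B$. Then $P\ne[0,1]$. Pull everything back by the composition of the maps $f_i$ that sends $[0,1]$ onto $P$, and rescale $\mu$ accordingly.

Now $x\in f_j([0,1])\subset B$ for some $j$, and $B$ does not contain $f_{1-j}([0,1])$. Let $y$ be the length of $B\cap f_{1-j}([0,1])$, and put $u=\rho_j+g$. By (ii),
\begin{equation}\label{eq:uy}
r\le u+y\le1,\qquad\mu(B)\ge(u/L_j)^s+(y/L_1)^s.
\end{equation}
Hence $\mu(B)\ge(r/L_1)^s$.
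\end{proof}

\subsection{Critical value}

\begin{proof}[Proof of Theorem \ref{main:2} (A)]
Since $s>s_c$, the number $\de:=(1-\rho-\ga)/5$ is positive. At $\rho_0=\rho$ we have $L_0=L_1=L$ and $g/\rho_1=\ga$. So we can choose $\rho_0>\rho$ close enough to $\rho$ that
\begin{gather*}
\rho_0\le\rho_1+g,\qquad L_0\rho_1\ge1-\rho-\de,\qquad g/\rho_1\le\ga+\de,\qquad\rho_1/\rho_0\ge\de,\\
L_1^{-s}\ge sL_0^{-s},\qquad L_1^{-s}\big(1+(1-s)\de^s\big)\ge L_0^{-s}.
\end{gather*}
Concavity gives
\[
1=(\rho_0^s+\rho_1^s)^{1/s}\le\frac{L+1}2(\rho_0+\rho_1)<L\rho_0+\rho_1,
\]
that is, $L_0<L$. It therefore suffices to prove $\mu(B)\ge(r/L_0)^s$ in the setting of \eqref{eq:uy}. We have $y\le u$, so
\begin{equation}\label{eq:rs}
r^s\le(u+y)^s\le u^s+sy^s.
\end{equation}

Case I. $j=0$. Then $\mu(B)\ge L_0^{-s}(u^s+sy^s)\ge(r/L_0)^s$.

Case II. $j=1$ and $r\le1-\rho-\de$. Then $\mu(B)\ge\rho_1^s\ge(r/L_0)^s$.

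Case III. $j=1$ and $r>1-\rho-\de$. Since $r\le1$, it is enough to show that
\[
\mu(B)\ge L_1^{-s}\big(r^s+(1-s)\de^s\big).
\]
If $y\ge\de$, this follows from \eqref{eq:uy} and \eqref{eq:rs}. If $y<\de$, then $x-r>\rho_0-\de$, and so
\[
x+r>\rho-\de+2(1-\rho-\de)=1+\ga+2\de.
\]
Both $f_0(1)$ and $f_1(1)$ border the central gap. Hence in our coordinates the sibling of $P$ lies to the right of $1$. It starts no later than $1+g/\rho_1\le1+\ga+\de$, and its length is at least $\rho_1/\rho_0\ge\de$. So $B$ contains an initial segment of it of length $\de$. By Lemma \ref{lem:F} (ii), this adds $(\de/L_1)^s$ to the lower bound in \eqref{eq:uy}, which is enough.

Thus $\Theta_*^s(F,x)\ge(2L_0)^{-s}>(2L)^{-s}$ for every $x\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2} (B)]
We use the density theorem for packing measure \cite[Theorem 6.11]{Mat}. It states that for a Radon measure $\nu$ on $\R^n$ and $0<\la<\infty$, we have $\nu(A)\le\la\PP(A)$ if $\Theta_*^s(\nu,\cdot)\le\la$ on $A$, and $\nu(A)\ge\la\PP(A)$ if $\Theta_*^s(\nu,\cdot)\ge\la$ on $A$.

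Let $s\le s_c$ and $E\subset\R^n$. If $\HH(E)=\infty$, then $\PP(E)=\infty$. Otherwise, let $\nu$ be the restriction of $\HH$ to a Borel hull of $E$. Theorem \ref{main:1} (i) then gives $\PP(E)\ge(2L)^s\HH(E)$. By Lemma \ref{lem:F} with $\rho_0=\rho$, we have $\HH(C)=1$ and $\PP(C)\le(2L)^s$. Hence $c(s)=(2L)^s$.

If $s>s_c$, the set $F$ of part (A) gives $c(s)\le\PP(F)\le(2L_0)^s<(2L)^s$.
\end{proof}

\end{document}
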